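\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Zeta functions of divisors and heights]{Zeta functions of divisors and of heights which are not $p$-adic meromorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G25, 14G10, 14C20, 14G17}
\keywords{zeta function of divisors, height zeta function, $p$-adic meromorphic continuation, linear systems, Frobenius}

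\begin{abstract}
Wan conjectured that the zeta function of divisors of a projective variety over a finite field is $p$-adic meromorphic whenever the monoid of effective divisor classes is finitely generated. He made the same prediction for the height zeta function of projective space over the function field of the variety. We disprove both conjectures for smooth varieties, in every characteristic and every dimension at least two. The basic example is the projective plane blown up at one closed point of degree sixteen. The dimensions of certain linear systems on this surface are governed by base $p$ expansions. We compute these dimensions and deduce the exact radius of meromorphy of both zeta functions, for every polarization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the analytic continuation of the series which counts effective divisors on a projective variety $X$ over a finite field $\bF_q$ of characteristic $p$. If $X$ is a curve, this series is the classical zeta function, and its rationality follows from the Riemann--Roch theorem. If $\dim X\geq 2$, the number of divisors of degree $n$ grows too quickly for the series to converge anywhere in the complex plane outside the origin. D.~Wan \cite{W1} observed that this same growth is an advantage $p$-adically, and he proposed that the series be studied as a $p$-adic analytic function.

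Wan conjectured that the zeta function of divisors is meromorphic on all of $\bC_p$ provided that the monoid $A^+(X)$ of effective divisor classes is finitely generated; see \cite{W1}, \cite[\S 7]{W3} and \cite[Conjecture I]{H2}. Under the same hypothesis, he conjectured the meromorphy of the series which counts points of projective space over the function field $\bF_q(X)$ by height; see \cite{W2} and \cite[\S 3]{H1}. We show that both conjectures are false. For every prime $p$ we construct a smooth rational surface $S$ of Picard number two, over a finite field of characteristic $p$, such that $A^+(S)$ has three generators and neither series is meromorphic, whatever the projective embedding. The varieties $S\times\bP^e$ have the same property.

Earlier work on these conjectures has gone in the positive direction. Wan proved meromorphy when the divisor class group has rank one \cite{W1}, and the zeros in that case were studied by Wan and C.~D.~Haessig \cite{WH}. Thus neither the dimension nor the Picard number of our surface can be lowered. In higher rank, Wan showed that the pole at $T=1$ has the expected order (see \cite[Theorem 2]{H2}). Haessig proved meromorphy under a hypothesis of quasi-polynomial growth for the dimensions of linear systems \cite[Theorem 3]{H2}, and he treated height zeta functions in \cite{H1}. Nonsingular surfaces with finitely generated effective monoid are listed in \cite{H2} among the varieties which satisfy the conjecture. Our example shows that this assertion requires a further hypothesis; see Remark \ref{rem:CS}.

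The geometric input is a curve $D\subset S$ of self-intersection zero, no multiple of which moves. The first such curves over finite fields were found by B.~Totaro \cite{T}. His method, which we adapt, is to take a normal bundle of order $p$ and to follow the first obstruction to moving under iterates of Frobenius. Our additional observation is that this method determines the number of regular functions on every infinitesimal neighborhood of $D$. By duality, these numbers appear in $h^0(K_S+nD)$ as a small correction which is not periodic in $n$. We choose $S$ so that no other family of divisor classes can cancel this correction in the zeta function.

The sections are arranged as follows.

In Section \ref{sec:zeta}, we recall the definitions of the two zeta functions and express both in terms of dimensions of linear systems. We also record a gap criterion which obstructs meromorphic continuation.

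Section \ref{sec:nbhd} treats a curve on an arbitrary smooth surface. Under two hypotheses, Proposition \ref{prop:order} determines exactly the neighborhoods of $D$ on which $\cO(iD)$ is trivial. Corollary \ref{cor:eps} then counts the functions on these neighborhoods.

In Section \ref{sec:surface}, we arrange these hypotheses for the strict transform of a plane quartic under the blow-up of a single closed point. Here we use M.~Raynaud's theta divisor \cite{R}.

The final section contains the main results. Proposition \ref{prop:RR} describes the linear systems on $S$. Theorem \ref{thm:main} and Corollary \ref{cor:height} give the exact radius of meromorphy of the zeta function of divisors and of the height zeta function. The construction requires a sufficiently large finite field of the given characteristic, and we make no claim for every individual value of $q$.

Throughout, $\bF$ denotes an algebraic closure of $\bF_p$ and $v_p$ is the $p$-adic valuation. The absolute value on $\bC_p$ is normalized by $|q|=1/q$. For a smooth curve $D$ on a surface, $nD$ also denotes the subscheme defined by the $n$-th power of the ideal of $D$.

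\section{Zeta functions of divisors and heights}
\label{sec:zeta}

In this section, $X$ is a smooth, projective, geometrically connected variety over $\bF_q$ with a fixed projective embedding. The embedding defines a homomorphism $\deg:\Pic(X)\to\bZ$ which is positive on nonzero effective divisors. We write $A^+(X)\subset\Pic(X)$ for the monoid of effective classes.

\begin{defn}
The \emph{zeta function of divisors} of $X$ is
$$Z(X,T)\ =\ \sum_{\Delta\geq 0}T^{\deg\Delta}\ =\ \prod_{P}(1-T^{\deg P})^{-1},$$
where $\Delta$ runs over the effective divisors and $P$ over the prime divisors of $X$. The height of a point $x=(f_0:\cdots:f_d)$ of $\bP^d(\bF_q(X))$ is $\hgt(x)=-\deg\big(\inf_{f_i\neq0}\operatorname{div}f_i\big)$. For $d\geq1$, the \emph{height zeta function} is
$$Z_{\hgt}(\bP^d/X,T)\ =\ \sum_{x\in\bP^d(\bF_q(X))}T^{\hgt(x)}.$$
\end{defn}

Both series are computed by the Riemann--Roch function of $X$, as in \cite{W2} and \cite{H1}. For $d\geq1$ put
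\begin{equation}
\label{eq:Zd}
Z^{(d)}(X,T)\ =\ \sum_{L\in A^+(X)}\frac{q^{\,d\,h^0(L)}-1}{q-1}\,T^{\deg L}.
\end{equation}

\begin{lemma}
\label{lem:ht}
We have $Z(X,T)=Z^{(1)}(X,T)$ and
$$Z_{\hgt}(\bP^d/X,T)\cdot Z(X,T)\ =\ Z^{(d+1)}(X,T).$$
\end{lemma}

\begin{proof}
The effective divisors in the class $L$ are the nonzero sections of $L$ up to $\bF_q^\times$. This gives the first formula.

A point $x\in\bP^d(\bF_q(X))$ is given by a class $L_x$ together with $d+1$ sections of $L_x$ which have no common divisorial zero. These sections are unique up to $\bF_q^\times$, and $\deg L_x=\hgt(x)$. A nonzero $(d+1)$-tuple of sections of an arbitrary class $L$, taken up to $\bF_q^\times$, is therefore the same as a pair $(x,\Delta)$ with $L=L_x+\Delta$. Here $\Delta\geq0$ is the common divisor of the sections. This gives the second formula.
\end{proof}

We call a power series over $\bC_p$ \emph{meromorphic on the closed disc} $|T|\leq R$ if it is a quotient of two series converging on that disc. The quotients of such series form a field. A series is meromorphic on an open disc if it is meromorphic on each smaller closed disc. A $p$-adic meromorphic function in the sense of Wan's conjectures is a quotient of two entire series, so it is meromorphic on every closed disc.

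\begin{lemma}
\label{lem:gap}
Let $\Psi\in\bZ[[T]]$. Suppose that the reduction $\ol\Psi\in\bF_p[[T]]$ has infinitely many nonzero coefficients, and has arbitrarily long runs of consecutive zero coefficients. Then $\Psi$ is not meromorphic on $|T|\leq1$.
\end{lemma}

\begin{proof}
Suppose that $G\Psi=G'$, where $G\neq0$ and $G'$ converge on $|T|\leq1$. Scale $G$ so that the maximum of the absolute values of its coefficients is $1$. Then $G'$ has integral coefficients as well. Reducing, we obtain $\ol G\,\ol\Psi=\ol{G'}$, where $\ol G\neq0$ and $\ol{G'}$ are polynomials over $\bF$. Hence, from some point on, each coefficient of $\ol\Psi$ is a linear combination of a fixed number of its immediate predecessors. There are arbitrarily long runs of zeros beyond that point, and a sufficiently long one forces all later coefficients to vanish. This is a contradiction.
\end{proof}

\section{Functions on the neighborhoods of a curve}
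\label{sec:nbhd}

In this section we work over $\bF$. Let $S$ be a smooth projective surface and let $D\subset S$ be a smooth connected curve, with ideal sheaf $I$ and normal bundle $N=\cO_D(D)$. We assume that $N$ has exact order $m=p\ell$ in $\Pic(D)$, where $p\nmid\ell$. In particular, $\deg N=0$. For a positive multiple $i$ of $m$, we put
$$\lambda(i)\ =\ p^{\,v_p(i/m)}\ =\ p^{\,v_p(i)-1}.$$

For a line bundle $M$ on $D$, the $p$-th power map $M\to M^p$ induces an additive map $F:H^1(D,M)\to H^1(D,M^p)$. We shall use the following two hypotheses.
\begin{itemize}
\item[(A)] The restriction of $\cO_S(mD)$ to $2D$ is nontrivial.
\item[(B)] The map $F$ is injective on $H^1(D,N^{-p^t})$ for every $t\geq0$.
\end{itemize}

Our first lemma requires neither hypothesis.

\begin{lemma}
\label{lem:count}
For $n\geq1$,
$$h^0(\cO_{nD})\ =\ 1+\#\{\,0<i<n\ :\ \cO_S(iD)\text{ is trivial on }(n-i)D\,\}.$$
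\end{lemma}

\begin{proof}
Filter $H^0(\cO_{nD})$ by the subspaces $H^0(I^i/I^n)$. The $i$-th graded piece is the image of
$$H^0(I^i/I^n)\ \to\ H^0(I^i/I^{i+1})=H^0(D,N^{-i}).$$
Since $N^{-i}$ has degree zero, the target has dimension at most one, and a nonzero element of it vanishes nowhere. The sheaf $I^i/I^n$ is the restriction of $\cO_S(-iD)$ to $(n-i)D$. By Nakayama's lemma, the image is nonzero exactly when this restriction is trivial. The piece with $i=0$ consists of the constants.
\end{proof}

The argument for the next proposition follows the one in \cite{T}.

\begin{prop}
\label{prop:order}
Assume \textup{(A)} and \textup{(B)}, and let $i,k\geq1$. Then $\cO_S(iD)$ is trivial on $kD$ if and only if $m\mid i$ and $k\leq\lambda(i)$.
\end{prop}

\begin{proof}
Restriction to $D$ shows that $m\mid i$ is necessary. Put $\cL=\cO_S(mD)$. Choose local generators of $\cL$ along $D$ which lift a trivialization of $\cL|_D$. The transition functions then have the form $1+a_{\alpha\beta}$, with $a_{\alpha\beta}$ a local section of $I$. Modulo $I^2$, the $a_{\alpha\beta}$ form a cocycle. Let $\tau\in H^1(D,N^{-1})$ be its class, which is nonzero by (A).

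Write $i=msp^t$ with $p\nmid s$, so that $\lambda(i)=p^t$. The transition functions of $\cO_S(iD)=\cL^{sp^t}$ are
$$(1+a_{\alpha\beta}^{p^t})^s\ \equiv\ 1+s\,a_{\alpha\beta}^{p^t}\pmod{I^{p^t+1}}.$$
Thus $\cO_S(iD)$ is trivial on $p^tD$. It remains to prove that it is nontrivial on $(p^t+1)D$, which we do by induction on $t$.

Consider the exact sequence
\begin{equation}
\label{eq:pic}
H^0(\cO^\times_{(p^t+1)D})\ \to\ H^0(\cO^\times_{p^tD})\ \to\ H^1(D,N^{-p^t})\ \to\ \Pic((p^t+1)D).
\end{equation}
The class of $\cO_S(iD)$ in the last group is the image of $sF^t(\tau)$, and $sF^t(\tau)\neq0$ by (B). It therefore suffices to show that the last map is injective. This will follow if $H^0(\cO_{p^tD})$ consists of the constants, since the first map is then surjective.

If there were a nonconstant section, Lemma \ref{lem:count} would provide $j$ with $0<j<p^t$ such that $\cO_S(jD)$ is trivial on $(p^t-j)D$. Then $m\mid j$ and $v_p(j/m)<v_p(j)<t$. The inductive hypothesis gives $p^t-j\leq p^{v_p(j)-1}$. This is impossible, because $p^t-j$ is a positive multiple of $p^{v_p(j)}$.
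\end{proof}

For $n\geq0$ we define
\begin{equation}
\label{eq:eps}
\varepsilon(n)\ =\ \#\{\,i>0\ :\ m\mid i,\ \ i\leq n<i+\lambda(i)\,\}.
\end{equation}
For instance, if $m=p$, then $\varepsilon(n)$ is the number of places in the base $p$ expansion of $n$ at which a nonzero digit is followed by a zero.

\begin{cor}
\label{cor:eps}
Assume \textup{(A)} and \textup{(B)}. Then for all $n,t\geq0$:
\begin{enumerate}
\item $h^0(S,\cO_S(nD))=1$;
\item $h^0(\cO_{(n+1)D})=1+\varepsilon(n)$;
\item $\varepsilon(mp^t-1)=0$, whereas $\varepsilon(n)\geq1$ if $mp^t\leq n<mp^t+p^t$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $h^0(nD)>h^0((n-1)D)$ for some $n\geq1$. Then some section of $\cO_S(nD)$ is nonzero on $D$, hence vanishes nowhere on $D$. It trivializes $\cO_S(nD)$ on every $kD$, contrary to Proposition \ref{prop:order}. This proves (1). Assertion (2) is the combination of Lemma \ref{lem:count} and Proposition \ref{prop:order}.

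The second half of (3) follows by taking $i=mp^t$ in (\ref{eq:eps}). For the first half, let $i$ be a multiple of $m$ with $0<i<mp^t$. Then $v_p(i)\leq t$, so $mp^t-i$ is a positive multiple of $p^{v_p(i)}$. Hence $mp^t>i+\lambda(i)$, and $i$ does not contribute to $\varepsilon(mp^t-1)$.
\end{proof}

We conclude this section with a criterion for (A). Let $g_{\alpha\beta}$ be transition functions for $N$, and write $g_{\alpha\beta}^m=u_\alpha/u_\beta$ with units $u_\alpha$. Since $p\mid m$, the forms $du_\alpha/u_\alpha$ glue to a global form
$$\omega_N\ \in\ H^0(D,\Omega_D).$$
This form depends only on the isomorphism class of $N$. Indeed, other choices multiply the $u_\alpha$ by a common constant and by $m$-th powers. Moreover $\omega_N\neq0$. Otherwise each $u_\alpha$ would be the $p$-th power of a unit, and $N^{m/p}$ would be trivial.

\begin{lemma}
\label{lem:A}
Let $\delta_S:H^0(D,\Omega_D)\to H^1(D,N^{-1})$ be the boundary map of the conormal sequence
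$$0\to N^{-1}\to\Omega_S|_D\to\Omega_D\to0.$$
If $\delta_S(\omega_N)\neq0$, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Let $\tilde g_{\alpha\beta}$ be transition functions for $\cO_S(D)$. If (A) fails, there are local units $\tilde u_\alpha$ along $D$ with $\tilde g_{\alpha\beta}^m\equiv\tilde u_\alpha/\tilde u_\beta$ modulo $I^2$. We have $d(I^2)\subset I\,\Omega_S$ and $d(\tilde g_{\alpha\beta}^m)=0$. Hence the forms $d\tilde u_\alpha/\tilde u_\alpha$ glue to a section of $\Omega_S|_D$. This section lifts $\omega_N$, so $\delta_S(\omega_N)=0$.
\end{proof}

\section{A plane quartic and a point of degree sixteen}
\label{sec:surface}

We now construct the surface. The general curve of genus three in characteristic $p$ is ordinary \cite{K}, and it is not hyperelliptic. We may therefore fix a smooth ordinary plane quartic $C\subset\bP^2$ over $\bF$. Its canonical bundle is $\cO_C(1)$, and its Jacobian $J$ has a point of order $p$.

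We use the following theorem of Raynaud \cite[Th\'eor\`eme 4.1.1]{R}. Let $B$ be the sheaf of locally exact differentials on $C$, that is, the cokernel of $\cO\to F_*\cO$. Then $H^0(B\otimes M)=0$ for all line bundles $M$ of degree zero outside a proper closed subset of the Jacobian. For such $M$, the cohomology sequence shows that $F$ is injective on $H^1(C,M)$. The count of torsion points in the next proof is also modeled on \cite{R}.

\begin{lemma}
\label{lem:N}
There is a line bundle $N$ on $C$ of exact order $m=p\ell$, with $p\nmid\ell$, such that:
\begin{enumerate}
\item $F$ is injective on $H^1(C,N^{-p^t})$ for every $t\geq0$;
\item $N(1)$ is globally generated and $h^0(N(1))=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta\subset J$ be an effective divisor containing both Raynaud's closed subset and the surface $\{\cO_C(x-y):x,y\in C\}$. It suffices to find $N$, of order $p\ell$, such that $N^{-p^t}\notin\Theta$ for all $t\geq0$. Then (1) holds by Raynaud's theorem. Also $N$ is nontrivial and $H^0(N^{-1}(x))=0$ for all $x\in C$, which gives (2) by Riemann--Roch and duality.

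Fix a projective embedding of $J$, and let $n$ be prime to $p$. Pull back two general hyperplanes through the origin by multiplication by $n$. The resulting divisors contain $J[n]$, are numerically equivalent to $n^2$ times a hyperplane section, and meet a given translate of $\Theta$ in a finite set. Hence every translate of $\Theta$ contains at most $n^4\deg\Theta$ points of $J[n]$.

Let $M\in J$ have order $p$, and take $n=p^f-1$. We seek $N=M\otimes M'$ with $M'\in J[n]$. The conditions to be satisfied are
$$(M\otimes M')^{-1}\notin\Theta\qquad\text{and}\qquad (M')^{-p^t}\notin\Theta\quad(1\leq t\leq f).$$
Multiplication by $-p^t$ permutes $J[n]$. These conditions therefore exclude at most $(f+1)n^4\deg\Theta$ of the $n^6$ points of $J[n]$. For large $f$, some point remains.
\end{proof}

We fix such an $N$, with its form $\omega_N\neq0$. Let
$$\delta_0:H^0(C,\Omega_C)\ \to\ H^1(C,\cO_C(-4))$$
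be the boundary map of the conormal sequence of $C\subset\bP^2$. The line bundle $N^{-1}(4)$ has degree $16$, and its space of sections has dimension $14$.

\begin{lemma}
\label{lem:linear}
The linear map
$$H^0(C,N^{-1}(4))\ \to\ H^1(C,N^{-1}),\qquad s\mapsto s\cdot\delta_0(\omega_N),$$
is not zero.
\end{lemma}

\begin{proof}
The Euler sequence embeds $\Omega_{\bP^2}|_C$ in $\cO_C(-1)^3$, so $\Omega_{\bP^2}|_C$ has no nonzero sections. Hence $\delta_0$ is injective. By Serre duality, $\delta_0(\omega_N)$ is a nonzero linear form on $H^0(C,\cO_C(5))$. If the map in the lemma were zero, this form would vanish on the image of
\begin{equation}
\label{eq:mult}
H^0(N^{-1}(4))\otimes H^0(N(1))\ \to\ H^0(\cO_C(5)).
\end{equation}
By Lemma \ref{lem:N}(2), there is an exact sequence
$$0\to N^{-2}(3)\to N^{-1}(4)\otimes H^0(N(1))\to\cO_C(5)\to0.$$
The bundle $N^{-2}(3)$ has degree $12>4$, so its $H^1$ vanishes. Thus (\ref{eq:mult}) is surjective, a contradiction.
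\end{proof}

Let $\bF_{q_0}$ be a finite field over which $C\subset\bP^2$ and $N$ are defined.

\begin{prop}
\label{prop:surface}
Let $q$ be a sufficiently large power of $q_0$. There is a closed point $W\in C_{\bF_q}$ of degree $16$ with the following property. Let $S$ be the blow-up of $\bP^2_{\bF_q}$ at $W$, and let $D\subset S$ be the strict transform of $C$. Then $\cO_D(D)\cong N$, and $D_{\bF}\subset S_{\bF}$ satisfies \textup{(A)} and \textup{(B)}.
\end{prop}

\begin{proof}
We apply the Riemann hypothesis for curves to the $L$-functions of the unramified characters of $C_{\bF_q}$. By orthogonality of characters, each divisor class of degree $16$ contains
$$\frac{q^{16}}{16\,\#J(\bF_q)}+O(q^8)$$
closed points of degree $16$. The implied constant is independent of $q$. Since $\#J(\bF_q)\sim q^3$, this number is asymptotic to $q^{13}/16$.

By Lemma \ref{lem:linear}, the divisors of those sections $s$ of $N^{-1}(4)$ with $s\cdot\delta_0(\omega_N)=0$ lie in a hyperplane of the $13$-dimensional linear system $|N^{-1}(4)|$. Only $O(q^{12})$ of them are defined over $\bF_q$. For large $q$, we may therefore choose $s$ over $\bF_q$ such that $s\cdot\delta_0(\omega_N)\neq0$ and $W=\operatorname{div}(s)$ is a closed point.

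Over $\bF$, the point $W$ splits into $16$ distinct points. The blow-up maps $D$ isomorphically to $C$, and $\cO_D(D)=\cO_C(4)(-W)\cong N$. Hypothesis (B) is then Lemma \ref{lem:N}(1).

Pull-back of differentials gives a map from the conormal sequence of $C\subset\bP^2$ to that of $D\subset S$. It is the identity on $\Omega_C$. On conormal bundles it is the inclusion $\cO_C(-4)\to\cO_C(-4)(W)\cong N^{-1}$, which is multiplication by $s$. Consequently $\delta_S(\omega_N)=s\cdot\delta_0(\omega_N)\neq0$, and (A) follows from Lemma \ref{lem:A}.
\end{proof}

\section{The radius of meromorphy}
\label{sec:main}

In this final section, $q$, $S$ and $D$ are as in Proposition \ref{prop:surface}. Let $H$ be the pull-back of the class of a line, and let $E$ be the exceptional divisor. Since $W$ is a single closed point, $\Pic(S)=\bZ H\oplus\bZ E=\bZ H\oplus\bZ D$. We have
$$D=4H-E,\qquad K_S=H-D,\qquad H^2=1,\qquad H\cdot D=4,\qquad D^2=0.$$

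\begin{prop}
\label{prop:RR}
The monoid $A^+(S)$ is generated by $H$, $D$ and $E$. It is the disjoint union of the following four families, whose spaces of sections have the indicated dimensions:
\begin{enumerate}
\item $h^0(nD)=1$, for $n\geq0$;
\item $h^0(iH+lE)=\binom{i+2}{2}$, for $i\geq0$ and $l\geq1$;
\item $h^0(jH+nD)\geq\binom{j+2}{2}+6n$, for $j\geq2$ and $n\geq0$;
\item $h^0(H+nD)=3+2n+\varepsilon(n)$, for $n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The classes $D$ and $H$ are nef. If $jH+nD$ is effective, it follows that $j\geq0$ and $j+4n\geq0$. When $n<0$, such a class equals $(j+4n)H+(-n)E$ and belongs to family (2). When $n\geq0$, it belongs to exactly one of the families (1), (3), (4). All these classes are sums of copies of $H$, $D$ and $E$. This proves the assertions about $A^+(S)$.

Dimensions of cohomology groups may be computed over $\bF$. Formula (1) is Corollary \ref{cor:eps}(1), and (2) holds because $E$ is exceptional. For $j,n\geq0$, the Riemann--Roch theorem gives
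$$\chi(jH+nD)\ =\ \binom{j+2}{2}+(4j-2)n.$$
We have $h^2(jH+nD)=0$, since $K_S-jH-nD$ has negative intersection with $H$. This proves (3). It also shows that $h^0(H+nD)=3+2n+h^1(H+nD)$.

Now $H+nD=K_S+(n+1)D$. By Serre duality and the vanishing of $H^1(S,\cO_S)$,
$$h^1(H+nD)\ =\ h^1(-(n+1)D)\ =\ h^0(\cO_{(n+1)D})-1.$$
By Corollary \ref{cor:eps}(2), this equals $\varepsilon(n)$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $X=S\times\bP^e$, where $e\geq0$, with any projective embedding. Let $b$ be the degree of the divisor $D\times\bP^e$. The monoid $A^+(X)$ is finitely generated. For every $d\geq1$, the series $Z^{(d)}(X,T)$ is meromorphic on the open disc $|T|<q^{2d/b}$, and it is not meromorphic on the closed disc $|T|\leq q^{2d/b}$.

In particular, the zeta function of divisors $Z(X,T)$ is not $p$-adic meromorphic.
\end{thm}

\begin{proof}
We regard classes on $S$ as classes on $X$ by pull-back, and we put $a=\deg H$ and $Q=q^d$. If $e=0$, we set $g_h=Q^h$ for $h\geq0$. If $e\geq1$, then $A^+(X)=A^+(S)\times\bZ_{\geq0}$ by the K\"unneth formula. In that case we let $c$ be the degree of $S\times\bP^{e-1}$ and set
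$$g_h(T)\ =\ \sum_{k\geq0}Q^{h\binom{k+e}{e}}\,T^{ck}.$$
In both cases $A^+(X)$ is finitely generated by Proposition \ref{prop:RR}, and (\ref{eq:Zd}) becomes
\begin{equation}
\label{eq:sum}
(q-1)\,Z^{(d)}(X,T)\ =\ \sum_{L\in A^+(S)}\big(g_{h^0(L)}-g_0\big)\,T^{\deg L}.
\end{equation}
Each $g_h$ is either rational or entire.

Fix $R$ with $Q^2<R^b<Q^4$, and let $\|\cdot\|$ be the Gauss norm on the disc $|T|\leq R$. Since $\binom{k+e}{e}\geq k+1$ for $e\geq1$, there is a constant $\kappa$ such that, for all sufficiently large $h$, the series $g_h$ converges on this disc and
\begin{equation}
\label{eq:est}
\|g_h\|\leq Q^{-h},\qquad\|g_h-Q^h\|\leq\kappa\,Q^{-2h}.
\end{equation}

We examine (\ref{eq:sum}) on this disc. The terms involving $g_0$ sum to a rational function, as one sees from the four families of Proposition \ref{prop:RR}. We sum the remaining terms family by family.

Family (1) contributes $g_1/(1-T^b)$, which is meromorphic. Family (2) contributes
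$$\frac{T^{\deg E}}{1-T^{\deg E}}\ \sum_{i\geq0}g_{\binom{i+2}{2}}\,T^{ai}.$$
By (\ref{eq:est}), this sum converges on the disc after finitely many meromorphic terms are removed. Hence this contribution is meromorphic too. In family (3), all but finitely many terms have norm at most
$$Q^{-\binom{j+2}{2}}R^{aj}\,(R^b/Q^6)^n.$$
This tends to $0$ as $j+n\to\infty$, so the contribution is again meromorphic.

For family (4), put $h_n=3+2n+\varepsilon(n)$. The series $\sum_n(g_{h_n}-Q^{h_n})T^{a+bn}$ is meromorphic on the disc, by (\ref{eq:est}) and the inequality $R^b<Q^4$. What remains is $\sum_nQ^{h_n}T^{a+bn}$. We conclude that
\begin{equation}
\label{eq:final}
(q-1)\,Z^{(d)}(X,T)\ =\ G(T)+Q^3T^a\,\Phi(Q^2T^b),\qquad\Phi(u)=\sum_{n\geq0}Q^{\varepsilon(n)}u^n,
\end{equation}
where $G$ is meromorphic on $|T|\leq R$.

The series $\Phi$ has integer coefficients, so $\Phi(Q^2T^b)$ converges for $|T|^b<Q^2$. This proves meromorphy on the open disc.

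Suppose that $Z^{(d)}(X,T)$ were meromorphic on the closed disc $|T|^b\leq Q^2$. By (\ref{eq:final}), so would be $\Phi(Q^2T^b)$. Rescaling $T$ by a $b$-th root of $Q^2$, we find that $\Phi(T^b)$ is meromorphic on $|T|\leq1$. The reduction of $\Phi(T^b)$ modulo $p$ is
$$\sum_{n\,:\ \varepsilon(n)=0}T^{bn}.$$
By Corollary \ref{cor:eps}(3), this series has infinitely many nonzero coefficients and arbitrarily long runs of zero coefficients. This contradicts Lemma \ref{lem:gap}.

The last assertion is the case $d=1$, by Lemma \ref{lem:ht}.
\end{proof}

\begin{cor}
\label{cor:height}
With $X$ and $b$ as in Theorem \ref{thm:main}, let $d\geq1$. The height zeta function $Z_{\hgt}(\bP^d/X,T)$ is meromorphic on $|T|<q^{2/b}$, and it is not meromorphic on $|T|\leq q^{2/b}$. In particular, it is not $p$-adic meromorphic.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the nonzero series $Z^{(d+1)}(X,T)$ is meromorphic on $|T|\leq q^{2/b}$. By Lemma \ref{lem:ht}, it is the product of $Z_{\hgt}(\bP^d/X,T)$ and $Z(X,T)$. On any closed disc of radius at most $q^{2/b}$, one of these factors is therefore meromorphic exactly when the other is. The corollary now follows from the case $d=1$ of the theorem.
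\end{proof}

\begin{remark}
\label{rem:CS}
S.~D.~Cutkosky and V.~Srinivas \cite{CS} proved that if $\Delta$ is an effective divisor on a smooth projective surface over a finite field, then $h^0(n\Delta)$ is the sum of a polynomial and a periodic function for large $n$. Their theorem concerns the multiples of one divisor. The zeta function also involves the translates $H+n\Delta$ of these multiples, and for these the corresponding statement is false.

Indeed, by Proposition \ref{prop:RR}(4), the plane forms of degree $4n+1$ vanishing to order at least $n$ at $W$ form a space of dimension $3+2n+\varepsilon(n)$. The function $\varepsilon$ is not eventually quasi-polynomial. If it were, its zero set would be eventually periodic, contrary to Corollary \ref{cor:eps}(3).
\end{remark}

\begin{remark}
The irregular term in (\ref{eq:final}) first affects convergence on the circle $|T|=q^{2d/b}$, which lies strictly outside the unit disc. Our examples are thus consistent with Wan's theorem on the pole at $T=1$. They also leave untouched the question of meromorphy for the zeta function of cycles of codimension at least two in projective space.
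\end{remark}

\begin{thebibliography}{WH}

\bibitem[CS]{CS} S.~D.~Cutkosky and V.~Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. (2) \textbf{137} (1993), 531--559.

\bibitem[H1]{H1} C.~D.~Haessig, \emph{On the $p$-adic meromorphy of the function field height zeta function}, arXiv:0704.3410.

\bibitem[H2]{H2} C.~D.~Haessig, \emph{On the zeta function of divisors for projective varieties with higher rank divisor class group}, arXiv:0803.3355.

\bibitem[K]{K} N.~Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. \textbf{31} (1975), 119--218.

\bibitem[R]{R} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[T]{T} B.~Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. \textbf{131} (2009), 1815--1833.

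\bibitem[W1]{W1} D.~Wan, \emph{Zeta functions of algebraic cycles over finite fields}, Manuscripta Math. \textbf{74} (1992), 413--444.

\bibitem[W2]{W2} D.~Wan, \emph{Heights and zeta functions in function fields}, in: The Arithmetic of Function Fields (Columbus, 1991), de Gruyter, 1992.

\bibitem[W3]{W3} D.~Wan, \emph{Pure $L$-functions from algebraic geometry over finite fields}, arXiv:math/0006235.

\bibitem[WH]{WH} D.~Wan and C.~D.~Haessig, \emph{On the $p$-adic Riemann hypothesis for the zeta function of divisors}, J. Number Theory \textbf{104} (2004), 335--352.

\end{thebibliography}

\end{document}
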